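\documentclass{elsarticle}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{prf}[1][Proof]{\par\medskip\noindent\textsc{#1.}\ }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\ }

\begin{document}

\begin{frontmatter}

\title{Non-extremal Moment Problems of Arbitrary Degree and Dimension}
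\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positivity, recursiveness and the variety condition are necessary for a truncated moment problem to be soluble, but they are not sufficient in general. Curto and Yoo proved that a positive, consistent, non-extremal bivariate sextic problem of rank $7$, with $\M(2)$ invertible, has a $7$-atomic representing measure.

In this paper we find, in every degree and any number of variables, all the rank sequences for which the three conditions are sufficient. With $r_k:=\rank\M(k)$, they suffice if and only if $r_n-r_{n-1}\le1$ or $r_{n-1}-r_{n-2}\le2$. The least number of atoms is then $r_n$, except in one explicit configuration where it is $r_n+1$. In particular, for $n\ge3$ they suffice whenever $r_n\le3n-2$, and this bound is optimal. For $n\ge3$ we also obtain the corresponding classifications for consistent data and for the homogeneous problem.
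\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\cP:=\R[x_1,\ldots,x_d]$, and let $\cP_k$ consist of the polynomials of degree at most $k$. A real multisequence $\beta=(\beta_\alpha)_{|\alpha|\le2n}$, with $n\ge1$ and $\beta_0>0$, determines the \emph{Riesz functional} $\Lambda:\cP_{2n}\to\R$, $\Lambda(x^\alpha):=\beta_\alpha$, and the \emph{moment matrices} $\M(k):=(\beta_{\alpha+\gamma})_{|\alpha|,|\gamma|\le k}$ for $k\le n$. The \emph{truncated moment problem} asks whether $\Lambda$ is integration against a positive Borel measure on $\R^d$, called a \emph{representing measure}. We use the same terminology for $\beta$, $\Lambda$ and $\M(n)$.

\subsection{\textbf{Necessary Conditions}}

Put $\N:=\{p\in\cP_n:\Lambda(p\,\cP_n)=0\}$; this is the space of column relations of $\M(n)$, or its \emph{kernel}. The \emph{variety} $\V\subseteq\R^d$ is the set of common zeros of $\N$. We write $r:=\rank\M(n)$ and $v:=\operatorname{card}\V$. Any representing measure is supported in $\V$ and has at least $r$ points in its support. The following conditions are necessary for its existence (see \cite{CFM}).
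\begin{itemize}
\item \emph{Positivity}: $\M(n)\ge0$.
\item \emph{Recursiveness}, (RG): $x_i(\N\cap\cP_{n-1})\subseteq\N$ for all $i$.
\item The \emph{variety condition}: $r\le v$.
\item \emph{Consistency}: $\Lambda(p)=0$ whenever $p\in\cP_{2n}$ vanishes on $\V$.
\end{itemize}
We call the first three the \emph{classical conditions}. If $\beta$ is consistent, then $\N=\{p\in\cP_n:p|_\V=0\}$, so consistency implies (RG) and the variety condition.

The classical conditions are known to be sufficient in the following cases:

\noindent(i) $\M(n)$ is flat, that is, $\rank\M(n)=\rank\M(n-1)$ \cite{CF96,CF05K};

\noindent(ii) $d=1$ or $n=1$ \cite{CF96,FN};

\noindent(iii) $d=2$ and there is a column relation of degree at most two \cite{CF02,CF04,CF05,F15};

\noindent(iv) $d=n=2$ and $\M(2)>0$ \cite{FN,CY16}.

In the \emph{extremal} case $r=v$, Curto, Fialkow and M\"oller \cite{CFM} showed that positivity and consistency suffice. They also found that the classical conditions do not, by an example with $d=2$, $n=3$ and $r=v=8$. For the homogeneous problem, where atoms at infinity are allowed, Blekherman \cite{Ble} proved that positivity suffices if $n\ge3$ and $r\le3n-3$. Blekherman, Sinn and Velasco \cite{BSV} characterized the totally real projective varieties on which positivity always suffices.

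\subsection{\textbf{Flat Extensions and Rank Increments}}

Set $r_k:=\rank\M(k)$ and $r_{-1}:=0$. The \emph{rank increments} of $\beta$ are
$$h_k:=r_k-r_{k-1}\qquad(0\le k\le n).$$
We call $h=(h_0,\ldots,h_n)$ \emph{admissible} if it is the sequence of increments of some positive $\M(n)$ in $d$ variables satisfying (RG).

Our proofs use three existence theorems from the literature. A positive $\M(n)$ has an $r$-atomic representing measure if $h_n=0$ (the Flat Extension Theorem \cite{CF96,CF05K}), if $n=1$ \cite[Theorem 4.5]{FN}, or if $d=n=2$ and $\M(2)>0$ \cite{CY16}.

The next case after flatness, $h_n=1$, was recently solved for $d=2$ by Curto, El Kouraimi, Idrissi and Zerouali \cite{CEIZ}. Their criterion consists of positivity and two conditions involving the space $\N+x_1\N+x_2\N$.

\subsection{\textbf{The Sextic Moment Problem}}

Our starting point is the main theorem of Curto and Yoo \cite{CY}: if $d=2$, $\M(3)$ is positive and consistent, $\M(2)>0$, $r=7$ and $v\ge8$, then there is a $7$-atomic representing measure. Here $h=(1,2,3,1)$. They record an analogue for $h=(1,2,\ldots,n,1)$, and they give algorithms for consistent data with $h=(1,2,3,2)$ and $v=9$ or $v=\infty$. Table \ref{tab} places these cases in the classification obtained below.

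\begin{table}[htb]
\centering
\caption{Positive moment matrices with $n\ge3$, in any number of variables}\label{tab}
\smallskip\footnotesize
\begin{tabular}{|c|c|c|c|}
\hline
Increments & $v$ & Criterion for solubility & Case $d=2$, $n=3$\\
\hline\hline
$h_n\le1$ & any & $r\le v$ & $\M(2)>0$, $r\le7$\\ \hline
$h_{n-1}\le2$ & any & (RG) and $r\le v$ & $\M(2)$ singular\\ \hline
$h_{n-1}\ge3$, $h_n=2$ & $r$ or $\infty$ & consistency & $r=8$, $v=8$ or $\infty$\\ \hline
$h_{n-1}\ge3$, $h_n=2$ & $r+1$ & consistency, one inequality & $r=8$, $v=9$\\ \hline
$h_n\ge3$ & $r$ & consistency \cite{CFM} & none\\ \hline
$h_n\ge3$ & $>r$ & consistency is not enough & $r=9,10$\\ \hline
\end{tabular}
\end{table}

\subsection{\textbf{Statement of the Main Results}}

One configuration will require an additional atom. We call a positive $\beta$ \emph{exceptional} if $\V$ is the union of a finite set and two lines meeting at a single point $o$, and every $p\in\cP_n$ with $\Lambda(p\,\cP_{n-1})=0$ vanishes at $o$.

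\begin{theorem}\label{main}
Let $d,n\ge1$ and let $h$ be admissible. The following are equivalent.

\noindent{\rm(i)} Every $\beta$ with increments $h$ that satisfies positivity, {\rm(RG)} and the variety condition has a representing measure.

\noindent{\rm(ii)} $h_n\le1$ or $h_{n-1}\le2$.

If {\rm(ii)} holds, the least number of atoms for such a $\beta$ is $r+1$ when $\beta$ is exceptional, and $r$ otherwise. If {\rm(ii)} fails, there is a counterexample to {\rm(i)} with $v=\infty$. There is also one with each finite $v>r$ that occurs for a positive $\M(n)$ with {\rm(RG)} and increments $h$.
\end{theorem}

When $h_n\le1$, recursiveness is not needed and $r$ atoms always suffice (Theorem \ref{one}). In particular, consistency can be deleted from the theorem of Curto and Yoo. Condition (ii) puts no restriction on the earlier increments, but it does hold whenever the rank is small.

\begin{corollary}\label{rank}
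Let $n\ge3$ and $r\le3n-2$. Then $\beta$ has a representing measure if and only if it satisfies the classical conditions. For all $d\ge2$ and $n\ge3$ this fails when $r=3n-1$, even for consistent $\beta$.
\end{corollary}

If consistency is kept as a hypothesis, as in \cite{CY}, the classification is as follows.

\begin{theorem}\label{cons}
Let $n\ge3$, and suppose that the pair $(h,v)$ occurs for a positive, consistent sequence. Every positive, consistent $\beta$ with these $h$ and $v$ has a representing measure if and only if
$$v=r,\qquad\text{or}\qquad v=\infty\ \text{ and }\ h_n\le2 .$$
\end{theorem}

Thus the answer to the problem posed in \cite[Section 5]{CY}, with $r=8$ and $v=\infty$, is that a measure always exists. For consistent data with $h_n\le2$ the only remaining possibility is $v=r+1$, which is settled in Theorem \ref{two}.

Finally, let $\mathcal S_k$ be the space of real forms of degree $k$ in $x_0,\ldots,x_d$. A linear functional $L\ne0$ on $\mathcal S_{2n}$ is \emph{positive} if it is nonnegative on squares. Let $c_k$ be the rank of the catalecticant pairing $(p,q)\mapsto L(pq)$ on $\mathcal S_k\times\mathcal S_{2n-k}$, and put $\eta_k:=c_k-c_{k-1}$ for $0\le k\le n$, with $c_{-1}:=0$.

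\begin{theorem}\label{hom}
Let $n\ge3$. If $L$ is positive, then $\eta$ is admissible. If moreover $\eta_n=0$ or $\eta_{n-1}\le2$, then $L$ is a sum of $c_n$ evaluations at points of $\R^{d+1}$. Every other admissible $\eta$ occurs for a positive $L$ which is not a sum of evaluations.
\end{theorem}

This contains the bound of \cite{Ble} quoted above, because $c_n\le3n-3$ forces $\eta_n=0$ or $\eta_{n-1}\le2$; see (\ref{count}). Outside the stated ranges our theorems show that the conditions considered are insufficient. They do not provide a replacement criterion when $h_n\ge3$.

\section{Preliminary Matricial Results}

Let $\M(n)\ge0$. Then $\N=\{p\in\cP_n:\Lambda(p^2)=0\}$, and $\cH:=\cP_n/\N$ is a Euclidean space of dimension $r$ with $\langle p,q\rangle:=\Lambda(pq)$. Let $\cH_k$ be the image of $\cP_k$ and put $\cE_k:=\cH_k\ominus\cH_{k-1}$, so that $\dim\cH_k=r_k$ and $\dim\cE_k=h_k$. Condition (RG) says that multiplication by $x_i$ is a well defined map $\cH_{n-1}\to\cH$. We write $p^{[k]}$ for the homogeneous part of degree $k$ of $p$. A product of two spaces of polynomials means the span of the products.

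\subsection{\textbf{Rank Reduction}}

Elements of $\cH$ can be evaluated on $\V$. For $w\in\V$, define $K_w\in\cH$ by
$$\langle p,K_w\rangle=p(w)\qquad(p\in\cH).$$
Note that $K_w\ne0$. The condition on $o$ in the definition of an exceptional sequence says that $K_o\in\cH_{n-1}$. The next lemma is the rank-reduction step of \cite{CY16,CY} in this notation.

\begin{lemma}\label{red}
Let $w\in\V$ and $t_w:=\|K_w\|^{-2}$. For $t<t_w$, the functional $\Lambda-t\delta_w$ is positive with kernel $\N$. The functional $\Lambda':=\Lambda-t_w\delta_w$ is positive with kernel $\N+\R K_w$. If $K_w\notin\cH_{n-1}$, then $\Lambda'$ has increments $(h_0,\ldots,h_{n-1},h_n-1)$, and it satisfies {\rm(RG)} if $\Lambda$ does.
\end{lemma}

\begin{prf}
Apply the Cauchy--Schwarz inequality to $(\Lambda-t\delta_w)(p^2)=\|p\|^2-t\langle p,K_w\rangle^2$. If $K_w\notin\cH_{n-1}$, the new kernel meets $\cP_{n-1}$ in $\N\cap\cP_{n-1}$, which gives the last assertion.
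\end{prf}

\subsection{\textbf{Macaulay's Theorem}}

Under positivity and (RG), the spaces $\{p^{[k]}:p\in\N\cap\cP_k\}$, $k\le n$, are the first components of a homogeneous ideal, and their codimensions are the $h_k$. Macaulay's theorem \cite[Theorem 2.2]{Sta} therefore gives two properties of an admissible $h$.

\medskip
\noindent(M1) For each $k\le n$, take the first $h_k$ monomials of degree $k$ in the reverse lexicographic order $x_1^k,\,x_1^{k-1}x_2,\ldots,x_2^k,\,x_1^{k-1}x_3,\ldots$. The resulting set is closed under taking divisors.

\noindent(M2) If $k<n$ and $h_k\le k$, then $h_{k+1}\le h_k$.
\medskip

If $n\ge3$ and $h_{n-1}\ge3$, then (M2) gives $h_1\ge2$ and $h_k\ge3$ for $2\le k\le n-1$. Consequently,
\begin{equation}\label{count}
n\ge3,\quad h_{n-1}\ge3\quad\Longrightarrow\quad r\ge3n-3+h_n .
\end{equation}

\section{$\M(n)$ with $h_n=1$}

The proof of the next theorem combines rank reduction with an argument from cubature theory that goes back to Mysovskikh (see \cite{DX}): the vectors $K_w$ at common zeros of the orthogonal polynomials are mutually orthogonal.

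\begin{theorem}\label{one}
If $\M(n)\ge0$, $h_n\le1$ and $r\le v$, then $\beta$ has an $r$-atomic representing measure.
\end{theorem}

\begin{prf}
By the Flat Extension Theorem we may assume $h_n=1$. Suppose that every $K_w$, $w\in\V$, is represented by a polynomial $p_w\in\cP_{n-1}$. For $w,w'\in\V$ and each $i$,
$$w_i\langle K_w,K_{w'}\rangle=\langle x_ip_{w'},K_w\rangle=\Lambda(x_ip_wp_{w'})=\langle x_ip_w,K_{w'}\rangle=w_i'\langle K_w,K_{w'}\rangle .$$
Then the $K_w$ are nonzero, pairwise orthogonal vectors in $\cH_{n-1}$, so $v\le r-1$, a contradiction.

Hence $K_w\notin\cH_{n-1}$ for some $w\in\V$. By Lemma \ref{red}, $\Lambda-t_w\delta_w$ is positive and flat of rank $r-1$. Adding $t_w\delta_w$ to its $(r-1)$-atomic measure proves the theorem.
\end{prf}

When also $h_{n-1}\le2$, the only obstruction is an atom at infinity. We prove this by bordering the truncated multiplication operators so that they commute (cf.\ \cite{DST,CEIZ}).

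\begin{lemma}\label{border}
Let $n\ge2$, and let $\M(n)\ge0$ satisfy {\rm(RG)}, with $h_n=1$ and $h_{n-1}\le2$. At least one of the following holds.

\noindent{\rm(a)} $\beta$ has an $r$-atomic representing measure.

\noindent{\rm(b)} There are $\xi\in\R^d\setminus\{0\}$, $c\ne0$ and a positive measure $\mu$ with at most $r-1$ atoms such that $\Lambda(f)=\int f\,d\mu+c^2f^{[2n]}(\xi)$ for $f\in\cP_{2n}$. In particular, $p^{[n]}(\xi)=0$ for all $p\in\N$.
\end{lemma}

\begin{prf}
Let $u$ be a unit vector spanning $\cE_n$. For $p\in\cH_{n-1}$ write
$$x_ip=A_ip+\langle p,b_i\rangle u,$$
where $A_i$ is a symmetric operator on $\cH_{n-1}$ and $b_i\in\cE_{n-1}$. We have $\langle x_ip,x_jq\rangle=\langle x_jp,x_iq\rangle$ on $\cH_{n-1}$, and $\langle x_i(x_jp),u\rangle=\langle x_j(x_ip),u\rangle$ on $\cH_{n-2}$. These identities give
\begin{equation}\label{comm}
A_iA_j-A_jA_i=b_jb_i^T-b_ib_j^T,\qquad A_ib_j-A_jb_i\in\cE_{n-1}.
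\end{equation}
The $b_i$ are not all zero, so their span has dimension $1$ or $2$.

\step{Case 1. The span has dimension $2$.}
After a linear change of variables, $b_1,b_2$ is a basis of $\cE_{n-1}$ and $b_j=0$ for $j\ge3$. By (\ref{comm}), the symmetric operators
$$X_i:=\begin{pmatrix}A_i&b_i\\ b_i^T&s_i\end{pmatrix}\qquad(s_i\in\R)$$
on $\cH_{n-1}\oplus\R u$ commute if and only if
\begin{equation}\label{corner}
A_ib_j-A_jb_i=s_ib_j-s_jb_i\qquad\text{for all }i,j.
\end{equation}
The equation for $(i,j)=(1,2)$ can be solved for $s_1,s_2$, by (\ref{comm}).

Let $j\ge3$. By (\ref{comm}), $A_j$ leaves $\cE_{n-1}$ invariant and commutes with $A_1$ and $A_2$. It therefore commutes with the nonzero skew operator $b_2b_1^T-b_1b_2^T$. A symmetric $2\times2$ matrix commuting with a nonzero skew matrix is scalar, so $A_j$ acts on $\cE_{n-1}$ as a scalar $s_j$. With these choices (\ref{corner}) holds.

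Now $p(X)1=p$ for $p\in\cP_n$, whence $\Lambda(f)=\langle f(X)1,1\rangle$ for $f\in\cP_{2n}$. Simultaneous diagonalization of the $X_i$ gives (a).

\step{Case 2. The span has dimension $1$.}
We may assume $b_j=0$ for $j\ge2$. Then the $A_i$ commute, and for $p\in\cP_n$ the vector $p(A)1$ is the projection of $p$ onto $\cH_{n-1}$. Every monomial in $\cP_n$ other than $x_1^n$ is orthogonal to $u$. Thus $\langle p,u\rangle=c\,p^{[n]}(\xi)$, with $\xi=(1,0,\ldots,0)$ and $c\ne0$. For $p,q\in\cP_n$ we obtain
$$\Lambda(pq)=\langle(pq)(A)1,1\rangle+c^2(pq)^{[2n]}(\xi),$$
and simultaneous diagonalization of the $A_i$ gives (b).
\end{prf}

\section{$\M(n)$ with $h_{n-1}\le2$}

By a \emph{conic} we mean an ellipse, a parabola, a hyperbola or a pair of distinct lines, lying in an affine plane of $\R^d$. A polynomial of degree two on the plane which changes sign generates the vanishing ideal of a conic. One which does not change sign is, up to sign, a sum of squares of affine functions.

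\subsection{\textbf{Conics}}

The existence of a measure in the next proposition is known \cite{CF02,CF04,CF05,F15}, and the bound $r+1$ appears in \cite{CF05}. We give a uniform proof which identifies the least number of atoms.

\begin{proposition}\label{conic}
Let $n\ge2$, let $\beta$ be positive and consistent, and let $\V$ be a conic. Then $\beta$ has a representing measure. The least number of atoms is $r+1$ if $\beta$ is exceptional, and $r$ otherwise.
\end{proposition}

\begin{prf}
By consistency we may assume that $d=2$ and $\N=q\,\cP_{n-2}$, where $q=0$ is the equation of $\V$. Thus $r=2n+1$ and $h_{n-1}=h_n=2$. Let $\Xi$ contain one nonzero vector from each real line on which $q^{[2]}$ vanishes. It has at most two elements. For $\xi\in\Xi$ there is a nonzero $u_\xi\in\cE_n$ with $\langle p,u_\xi\rangle=p^{[n]}(\xi)$.

Call $w\in\V$ \emph{good} if $K_w\notin\cH_{n-1}$ and $u_\xi(w)\ne0$ for all $\xi\in\Xi$. If $w$ is good, Lemma \ref{border} applies to $\Lambda-t_w\delta_w$, whose kernel is $\N+\R K_w$. Alternative (b) would give $\xi\in\Xi$ with $0=\langle K_w,u_\xi\rangle=u_\xi(w)$. Hence (a) holds, and $\beta$ has an $r$-atomic measure.

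If $\V$ is irreducible, every nonzero element of $\cH$ has finitely many zeros on $\V$. Applying this to the $u_\xi$ and to one nonzero element of $\cE_n$, we find a good point. If $\V$ is a pair of parallel lines, then $\Xi=\{\xi\}$, and any $w$ with $u_\xi(w)\ne0$ is good.

It remains to treat lines $\ell_1,\ell_2$ which meet at $o$ and have directions $\xi_1,\xi_2$. The vectors $u_{\xi_1},u_{\xi_2}$ span $\cE_n$. The function $u_{\xi_i}$ is not identically zero on $\ell_i$, since its part of degree $n$ takes the value $\|u_{\xi_i}\|^2$ at $\xi_i$. If $K_o\notin\cH_{n-1}$, we may assume $u_{\xi_2}(o)\ne0$. Then all but finitely many points of $\ell_1$ are good.

Suppose now that $K_o\in\cH_{n-1}$. Since $K_o(o)>0$, there is $w\in\ell_1$ with $K_o(w)u_{\xi_1}(w)\ne0$; in particular $K_w\notin\cH_{n-1}$. For $0<t<t_w$, evaluation at $o$ is represented in the inner product of $\Lambda-t\delta_w$ by
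$$K_o+\frac{tK_o(w)}{1-t\|K_w\|^2}\,K_w\notin\cH_{n-1}.$$
So $\Lambda-t\delta_w$ is not exceptional, and $\beta$ has a measure with at most $r+1$ atoms.

Assume that $\beta$ also has a measure $\mu$ with $2n+1$ atoms. Then $\cH=L^2(\mu)$, so the vectors $K_w$ at the atoms form an orthogonal basis. Each line contains at most $n+1$ atoms. Hence one of them, say $\ell_1$, contains exactly $n+1$, and the other $n$ atoms lie on $\ell_2\setminus\ell_1$. By Lagrange interpolation, $K_o$ is a combination of the $K_w$ at the atoms on $\ell_1$. It therefore vanishes at the other $n$ atoms. Having degree at most $n-1$, it vanishes on $\ell_2$, contrary to $K_o(o)>0$.
\end{prf}

\begin{example}\rm
Let $n\ge3$ be odd, and let $\beta$ come from the sum of the standard Gaussian measures on the two axes of $\R^2$. The elements of $\cE_n$ are odd functions, so $\beta$ is exceptional and needs $2n+2$ atoms. For $n=3$ this shows that the $7$ atoms asserted for the relation $XY=0$ in \cite[Section 5]{CY} must sometimes be $8$.
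\end{example}

\subsection{\textbf{Splitting the Variety}}

We say that $\V$ \emph{splits in degree $m$} if it is a disjoint union of sets $\V_1,\ldots,\V_s$, each a point, a line or a conic, such that
$$\cP_m|_\V=\cP_m|_{\V_1}\oplus\cdots\oplus\cP_m|_{\V_s}.$$
Multiplying by $\cP_1$ shows that $\V$ then splits in every larger degree.

\begin{lemma}\label{split}
Let $n\ge2$, and let $\beta$ be positive and consistent, with $h_n\le2$. If $\V$ splits in degree $n$, then $\beta$ has a representing measure. The least number of atoms is $r+1$ if $\beta$ is exceptional, and $r$ otherwise.
\end{lemma}

\begin{prf}
By consistency, $\Lambda$ is a functional on $\cP_{2n}|_\V=\bigoplus_j\cP_{2n}|_{\V_j}$. Let $\Lambda_j$ be its components. The decomposition of $\cH=\cP_n|_\V$ is orthogonal. Thus $\Lambda_j$ is positive and consistent with variety $\V_j$, and the ranks of the $\Lambda_j$ add up to $r$. A measure on $\V$ represents $\Lambda$ exactly when its restriction to each $\V_j$ represents $\Lambda_j$. Theorem \ref{one} applies to the points and lines, and Proposition \ref{conic} to the conics.

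To compare the exceptional cases, assign the degrees $0,1,2$ to points, lines and conics. Then
$$r-2\le r_{n-1}\le\sum_j\dim\cP_{n-1}|_{\V_j}=r-\sum_j\deg\V_j .$$
If some $\V_j$ is a conic, it follows that the other pieces are points and that $\V$ splits in degree $n-1$. In that case $\Lambda$ is exceptional if and only if $\Lambda_j$ is. If no piece is a conic, $\V$ contains no two intersecting lines, and $\Lambda$ is not exceptional.
\end{prf}

The next proposition is the central step. Steps 1 and 2 are a direct proof of a case of Gotzmann persistence \cite{Got}; for its geometric consequences for sets of points, see \cite{BGM}. Here we do not know in advance that $\V$ has any points. Steps 3 and 4 obtain them from positivity, by a finite-dimensional analogue of Schm\"udgen's decomposition along bounded polynomials \cite{Sch}.

\begin{proposition}\label{pers}
Let $\M(n)\ge0$ satisfy {\rm(RG)}. Suppose that $h_{n-1}=h_n=e$, where $e\in\{1,2\}$ and $n\ge e+1$. Then $\beta$ is consistent, $\V$ splits in degree $n-2$, and
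$$\dim\cP_m|_\V-\dim\cP_{m-1}|_\V=e\qquad(m\ge n-1).$$
\end{proposition}

\begin{prf}
\textit{Step 1. Choice of a coordinate.}
Put $G_k:=\cH_k/\cH_{k-1}$. Each linear form $\ell$ induces a map $G_{n-2}\to G_{n-1}$, and the images of these maps span $G_{n-1}$. We claim that one of them is onto. This is clear for $e=1$.

Let $e=2$ and suppose that they all have rank at most one. In a linear space of maps of rank at most one, the nonzero members have a common image or a common kernel. A common image is impossible here. So $\ell g=\lambda(g)\psi(\ell)$, where $\lambda$ is a functional on $G_{n-2}$ and $\psi$ is a linear map from the linear forms onto $G_{n-1}$. As $n-1\ge2$, the class of a product $\ell_1\cdots\ell_{n-1}$ is a multiple of both $\psi(\ell_1)$ and $\psi(\ell_2)$. It vanishes for generic $\ell_1,\ell_2$, hence always. Thus $G_{n-1}=0$, a contradiction.

We may therefore assume that $x:=x_1$ maps $G_{n-2}$ onto $G_{n-1}$. It then maps $G_{n-1}$ onto $G_n$, and this map is bijective since the dimensions agree. With $E:=\cE_{n-1}$, we have
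\begin{equation}\label{gen}
\cH_{n-1}=\cH_{n-2}+x\cH_{n-2},\qquad\cH=\cH_{n-2}\oplus E\oplus xE,
\end{equation}
where $x$ is injective on $E$. Direct sums in this proof need not be orthogonal.

\step{Step 2. The ideal generated by $\N$.}
Adjoin formal copies $x^jE$ of $E$, for $j\ge2$, to obtain
$$\cA:=\cH_{n-2}\oplus E\oplus xE\oplus x^2E\oplus\cdots\ \supseteq\ \cH .$$
Define operators $X_i$ on $\cA$ as follows. On $\cH_{n-1}$, $X_i$ is multiplication by $x_i$. For $g\in E$ and $j\ge1$, put
$$X_1(x^jg):=x^{j+1}g,\qquad X_i(x^jg):=X_1^j(x_ig)\quad(i\ge2).$$
All commutators $[X_i,X_k]$ vanish on $\cH_{n-2}$. Also $[X_1,X_i]$ vanishes on $x^jE$ for $j\ge0$, by definition. So $X_1$ commutes with every $X_i$. By (\ref{gen}), $\cA=\sum_jX_1^j\cH_{n-2}$, and it follows that all the $X_i$ commute.

The map $p\mapsto p(X)1$ from $\cP$ onto $\cA$ extends the quotient map $\cP_n\to\cH$. Its kernel is an ideal $I$ with $I\cap\cP_n=\N$, and we identify $\cA$ with the algebra $\cP/I$.

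Let $\widetilde E\subseteq\cP_{n-1}$ map isomorphically onto $E$. Starting from $\cP_n=\cP_{n-1}+x\widetilde E+\N$, induction on $m$ gives
$$\cP_m=\cP_{n-1}+x\widetilde E+\cdots+x^{m-n+1}\widetilde E+\N\,\cP_{m-n}\qquad(m\ge n).$$
Since the sum defining $\cA$ is direct, $I\cap\cP_m=\N\,\cP_{m-n}$. Hence $I$ is generated by $\N$, its real zero set is $\V$, and $\Lambda$ vanishes on $I\cap\cP_{2n}$.

Let $\cA_m$ be the image of $\cP_m$. Then $\Lambda$ is defined on $\cA_{2n}$. For $m\ge n-1$, the space $\cA_m/\cA_{m-1}$ has dimension $e$, and
\begin{equation}\label{bij}
x:\cA_m/\cA_{m-1}\longrightarrow\cA_{m+1}/\cA_m\quad\text{is bijective.}
\end{equation}

\step{Step 3. Idempotents.}
Consider the unital subalgebra $\mathcal D:=\{f\in\cA:f\cA_n\subseteq\cA_n\}$. It acts faithfully on $\cA_n=\cH$. It acts by symmetric operators, because $\langle fg,g'\rangle=\Lambda(fgg')=\langle g,fg'\rangle$. Hence $\mathcal D$ is spanned by nonzero, mutually orthogonal idempotents $\varepsilon_1,\ldots,\varepsilon_s$ with sum $1$.

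Each $f\in\mathcal D$ preserves $\cA_m=\cP_{m-n}\cA_n$ for $m\ge n$. Suppose that $f$ preserves $\cA_{m+1}$, where $m\ge n-2$, and let $g\in\cA_m$. Both $fg$ and $xfg=f(xg)$ lie in $\cA_{m+1}$, so $fg\in\cA_m$ by (\ref{bij}). Therefore
\begin{equation}\label{dec}
\cA_m=\varepsilon_1\cA_m\oplus\cdots\oplus\varepsilon_s\cA_m\qquad(m\ge n-2).
\end{equation}

\step{Step 4. The factors.}
Fix $j$. The algebra $\cB:=\varepsilon_j\cA$ is a quotient of $\cP$. Let $\cB_m:=\varepsilon_j\cA_m$ and $F_m:=\cB_m/\cB_{m-1}$. For $m\ge n-1$ the map $x:F_m\to F_{m+1}$ is bijective, so these spaces have a common dimension $e'\le2$. By the definition of $\mathcal D$,
\begin{equation}\label{scalar}
f\in\cB,\quad f\cB_n\subseteq\cB_n\quad\Longrightarrow\quad f\text{ is a scalar in }\cB.
\end{equation}
If $e'=0$, then $\cB=\cB_n$. Thus $\cB=\R$ is the coordinate ring of a point.

Let $e'\ge1$. Define operators $T_i$ on $F_n$ by $x_ig=x\,T_ig$. They commute, and $T_1$ is the identity. For a form $f$ of degree $n$ we have $x^n[f]=f\,[x^n]=x^nf(T)[x^n]$, where brackets denote classes in $F_n$. Thus $[x^n]$ is a cyclic vector, and the algebra generated by the $T_i$ has dimension $e'$. After a linear change of variables fixing $x$, we have $T_i=0$ for $i>e'$. By (\ref{scalar}), the corresponding variables $x_i$ are scalars in $\cB$.

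If $e'=1$, then $\cB$ is an infinite-dimensional quotient of $\R[x]$. It is therefore the coordinate ring of a line.

If $e'=2$, then $\cB$ is a quotient of $\R[x,y]$, where $y:=x_2$, and $T_2$ is not scalar. Let $q_0(x,y)$ be the homogenized characteristic polynomial of $T_2$. It annihilates $F_n$, and hence every $F_m$ with $m\ge n-1$. That is, $q_0\cB_m\subseteq\cB_{m+1}$ for $m\ge n-1$. So multiplication by $q_0$ induces maps $F_m\to F_{m+1}$ for $m\ge n$, which commute with $x$ and $y$.

Define $S$ on $F_n$ by $q_0g=x\,Sg$. Then $S$ commutes with the nonscalar $2\times2$ matrix $T_2$, so $S=a+bT_2$ for some real $a,b$. Hence $q_0-ax-by$ preserves $\cB_n$. By (\ref{scalar}) there is $c\in\R$ such that
$$q:=q_0-ax-by-c\quad\text{is zero in }\cB .$$
We claim that $\cB=\R[x,y]/(q)$. Otherwise some polynomial in $x,y$ whose leading form is not divisible by $q_0$ would be zero in $\cB$. This would give $\dim F_m\le1$ for large $m$.

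Next, $q$ changes sign. Indeed, if $\pm q=\sum_i\ell_i^2$ with $\ell_i$ affine, then $\sum_i\|\varepsilon_j\ell_i\|^2=0$. Each $\ell_i$ then lies in $(q)$ and so is zero, which is absurd. Thus $\cB$ is the coordinate ring of a conic.

\step{Step 5. Conclusion.}
We have $\cP/I=\prod_j\varepsilon_j\cA$. So $I$ is the intersection of the pairwise comaximal vanishing ideals of sets $\V_j$, each a point, a line or a conic. These sets are disjoint, their union is $\V$, and $I$ is the vanishing ideal of $\V$. The three assertions now follow from Step 2 and (\ref{dec}).
\end{prf}

We can now prove the positive half of Theorem \ref{main}.

\begin{theorem}\label{suff}
Suppose that $\beta$ satisfies the classical conditions, and that $h_n\le1$ or $h_{n-1}\le2$. Then $\beta$ has a representing measure. The least number of atoms is $r+1$ if $\beta$ is exceptional, and $r$ otherwise.
\end{theorem}

\begin{prf}
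If $h_n\le1$, use Theorem \ref{one}. Here $\beta$ is not exceptional: two intersecting lines in $\V$, with directions $\xi_1,\xi_2$, would give two independent functionals $p\mapsto p^{[n]}(\xi_i)$ on $\cH/\cH_{n-1}$. If $n=1$, then $\V$ is an affine subspace and \cite[Theorem 4.5]{FN} gives $r$ atoms.

So let $n\ge2$ and $h_n\ge2$. By (M2), $h_{n-1}=2$. If $n\ge3$, then (M2) also gives $h_n=2$, and Proposition \ref{pers} and Lemma \ref{split} apply.

Let $n=2$. The space $\N\cap\cP_1$ defines an affine plane, and by (RG) the functional $\Lambda$ vanishes on $(\N\cap\cP_1)\cP_3$. We may thus assume $d=2$ and $\M(1)>0$. If $h_2=3$, then $\M(2)>0$ and \cite{CY16} gives $r$ atoms. If $h_2=2$, then $\N=\R q$ with $\deg q=2$. Since $\M(1)>0$ and $\Lambda(q)=0$, the polynomial $q$ changes sign. Since $\Lambda(q\,\cP_2)=0$, the sequence $\beta$ is consistent. Proposition \ref{conic} completes the proof.
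\end{prf}

\section{Consistent $\M(n)$ with $h_n\le2$}

The next theorem covers both rank-$8$ problems of \cite{CY}, in all degrees and dimensions.

\begin{theorem}\label{two}
Let $n\ge2$, and let $\beta$ be positive and consistent, with $h_n\le2$. Then $v\in\{r,r+1,\infty\}$.

\noindent{\rm(i)} If $v=r$ or $v=\infty$, then $\beta$ has a representing measure. The least number of atoms is $r+1$ if $\beta$ is exceptional, and $r$ otherwise.

\noindent{\rm(ii)} If $v=r+1$, then $h_n=2$ and $\Lambda=\sum_{w\in\V}\rho_w\delta_w$ for unique real numbers $\rho_w$. A representing measure exists if and only if $\prod_w\rho_w\ge0$.
\end{theorem}

\begin{prf}
Put $g_m:=\dim\cP_m|_\V-\dim\cP_{m-1}|_\V$. By consistency $g_m=h_m$ for $m\le n$, and
$$v=r+\sum_{m>n}g_m.$$
For each $m\ge n$, choose a finite subset of $\V$ on which restriction of $\cP_m|_\V$ is injective. Its counting measure has a positive moment matrix $\M'(m)$ with (RG), increments $(g_0,\ldots,g_m)$ and variety $\V$. By (M2), $2\ge g_n\ge g_{n+1}\ge\cdots$. If $g_m=g_{m+1}>0$ for some $m\ge n$, then Proposition \ref{pers}, applied to $\M'(m+1)$, shows that the sequence is constant from $m$ on.

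If $v<\infty$, the sequence $(g_m)_{m\ge n}$ must therefore decrease strictly until it reaches $0$. So either $v=r$, or $v=r+1$ and $h_n=2$. When $v=r$, the variety splits in degree $n$ into its points.

If $v=\infty$, all the $g_m$ are positive. Either $g_n=g_{n+1}=2$ or $g_{n+1}=1$, and in both cases $g_{n+1}=g_{n+2}$. Proposition \ref{pers}, applied to $\M'(n+2)$, shows that $\V$ splits in degree $n$. Now Lemma \ref{split} gives (i).

If $v=r+1$, then $\cP_{2n}|_\V=\R^\V$, so the $\rho_w$ exist and are unique. A measure exists exactly when they are all nonnegative. The form $\sum_w\rho_wf(w)^2$ is positive definite on the hyperplane $\cP_n|_\V$ of $\R^\V$. Hence at most one $\rho_w$ is nonpositive, and (ii) follows.
\end{prf}

In particular, the hypotheses of the main theorem of \cite{CY} force $v=\infty$. This accounts for the absence of consistent examples with $r=7$ and $v=8$ or $9$; compare the discussion in \cite[Section 3]{CY}.

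\section{$\M(n)$ with $h_{n-1}\ge3$ and $h_n\ge2$}

\subsection{\textbf{Finite Varieties}}

The following lemma can also be deduced from \cite{BSV}. We give a short proof by rank reduction.

\begin{lemma}\label{finite}
Let $\beta$ be positive and consistent, with $r<v<\infty$. There is a positive, consistent sequence with the same kernel and no representing measure.
\end{lemma}

\begin{prf}
The dimension of $\cP_m|_\V$ increases strictly until it reaches $v$, so $\dim\cP_{2n}|_\V>r$. Let $\mathcal K$ be the cone of functionals on $\cP_{2n}|_\V$ which are nonnegative on squares of elements of $\cP_n$. It contains the closed, full-dimensional cone $\mathcal K_0$ generated by the $\delta_w$, $w\in\V$.

Suppose $\mathcal K=\mathcal K_0$. Applying Lemma \ref{red} at an atom of a nonzero element of $\mathcal K$ yields an element of $\mathcal K$ of smaller rank. By induction, every element of $\mathcal K$ is a combination of at most $r$ of the $\delta_w$. Then $\mathcal K$ lies in finitely many proper subspaces, a contradiction.

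Choose $\Lambda_0\in\mathcal K\setminus\mathcal K_0$. For small $\epsilon>0$, the functional $\Lambda_0+\epsilon\sum_{w\in\V}\delta_w$ is still outside $\mathcal K_0$. It is positive and consistent, with kernel $\N$.
\end{prf}

\subsection{\textbf{Prescribed Increments}}

We realize a given $h$ by the classical lifting of a monomial ideal to a set of points (see \cite{GGR}). The use of a single negative weight in Cases 1 and 3 below follows \cite{Ble}.

We identify monomials with their exponents, and write $x,y,z$ for $x_1,x_2,x_3$. Put $a_0:=0$ and $a_j:=1/j$ for $j\ge1$, and let
$$w_\alpha:=(a_{\alpha_1},\ldots,a_{\alpha_d}),\qquad\varphi_\alpha:=\prod_{i=1}^d\ \prod_{j<\alpha_i}(x_i-a_j).$$
The $\varphi_\alpha$ with $|\alpha|\le k$ form a basis of $\cP_k$. Moreover, $\varphi_\alpha(w_\gamma)\ne0$ if and only if $\alpha\le\gamma$ coordinatewise.

Let $\cO$ be a set of monomials of degree at most $n$ which is closed under taking divisors and has $h_k$ elements of degree $k$. Put $\sigma:=\sum_{\alpha\in\cO}\delta_{w_\alpha}$. The matrix $(\varphi_\alpha(w_\gamma))_{\alpha,\gamma\in\cO}$ is triangular with nonzero diagonal. Hence $\sigma$ has increments $h$ and kernel
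$$\N_\cO:=\operatorname{span}\{\varphi_\alpha:|\alpha|\le n,\ \alpha\notin\cO\}.$$
Let $W$ be its variety. Then $w_\gamma\in W$ whenever all divisors of $\gamma$ of degree at most $n$ lie in $\cO$. If $x^n\in\cO$, then $W$ contains the $x$-axis.

\begin{proposition}\label{ex}
Let $h$ be admissible, with $h_{n-1}\ge3$ and $h_n\ge2$.

\noindent{\rm(i)} There is a positive $\beta$ with {\rm(RG)}, increments $h$ and $v=\infty$ which has no representing measure.

\noindent{\rm(ii)} If $n\ge3$, there is a positive, consistent $\beta$ with increments $h$ and no representing measure. If also $h_n\ge3$, it can be chosen with $v=\infty$.
\end{proposition}

\begin{prf}
Note that $n\ge2$, since $h_0=1$. In degrees below $n$ we always take $\cO$ from (M1). In particular $x^{n-1},x^{n-2}y,x^{n-3}y^2\in\cO$ if $n\ge3$, and $x,y,z\in\cO$ if $n=2$. Cases 1 and 2 prove (ii), and hence (i) for $n\ge3$ and $h_n\ge3$. Cases 3 and 4 prove the rest of (i).

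\step{Case 1. $n\ge3$ and $2\le h_n\le n$.}
In degree $n$, take the monomials from (M1) if $h_n\ge3$, and take $x^{n-1}y$ and $x^{n-2}y^2$ if $h_n=2$. In both cases $\cO$ contains these two monomials and omits $y^n$. If $h_n\ge3$ it contains $x^n$, so $W$ is infinite.

Let $\gamma$ be the exponent of $x^{n-1}y^2$; then $w_\gamma\in W$. Consider
$$f:=y(1-y)\prod_{j=0}^{n-2}(x-a_j)^2\in\cP_{2n}.$$
Since $\prod_{j<n}(y-a_j)\in\N_\cO$, we have $f\ge0$ on $W$. Also $f(w_\gamma)>0$, while $f(w_\alpha)=0$ whenever $|\alpha|\le n$. For $0<t<t_{w_\gamma}$, Lemma \ref{red} shows that $\Lambda:=\sigma-t\delta_{w_\gamma}$ is positive with kernel $\N_\cO$. It is consistent and $\Lambda(f)<0$, so it has no representing measure.

\step{Case 2. $n\ge3$ and $h_n\ge n+1$.}
Take $\cO$ from (M1). It contains all monomials in $x,y$ of degree at most $n$, so $W$ contains the $(x,y)$-plane. The Motzkin polynomial $f:=x^4y^2+x^2y^4-3x^2y^2+1$ is nonnegative and is not a sum of squares, and the sums of squares of degree at most $2n$ form a closed cone (see \cite{Rez}). By separation there is a positive functional $\Lambda_0$ on $\cP_{2n}$, depending only on restrictions to that plane, with $\Lambda_0(f)<0$. For small $\epsilon>0$, the functional $\Lambda:=\Lambda_0+\epsilon\sigma$ is positive and consistent, has kernel $\N_\cO$, and satisfies $\Lambda(f)<0$.

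\step{Case 3. $n=2$ and $h_2\ge4$.}
Choose $h_2$ quadratic monomials in $x_1,\ldots,x_{h_1}$, including $x^2,xy,xz,yz$. Then $W$ is infinite and contains the eight vertices of the unit cube in $(x,y,z)$-space. Robinson's polynomial
$$f:=x^2(x-1)^2+y^2(y-1)^2+z^2(z-1)^2+2xyz(x+y+z-2)$$
is nonnegative (see \cite{Rez}). It is positive at $(1,1,1)$ and vanishes at the other seven vertices.

Let $\Lambda_0$ give weight $1$ to those seven and weight $-1/7$ to $(1,1,1)$. For $p\in\cP_2$, the value at $(1,1,1)$ is a signed sum of the other seven values, so $\Lambda_0$ is positive by the Cauchy--Schwarz inequality. Since $\Lambda_0(f)<0$, we conclude as in Case 2.

\step{Case 4. $h_n=2$, or $n=2$ and $h_2=3$.}
We move one atom of $\sigma$ to infinity. If $n\ge3$, take $\{x^n,x^{n-2}y^2\}$ in degree $n$, and let $\gamma$ be the exponent of $x^{n-2}y^2$. If $n=2$, take $\{x^2,yz\}$ or $\{x^2,xy,yz\}$, and let $\gamma$ be the exponent of $yz$. In each case every $x_ix^\gamma$ has a divisor of degree $n$ outside $\cO$. Therefore
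\begin{equation}\label{max}
(x_i-a_{\gamma_i})\varphi_\gamma\in\cP_1\,\N_\cO\qquad(1\le i\le d).
\end{equation}
Choose $\ell\in\cP_1$ with $\ell(0)=1$, $\ell(w_\gamma)=0$, and $\ell(w_\alpha)\ne0$ for $\alpha\in\cO\setminus\{\gamma\}$. The formula $\Phi_kp:=\ell^k\,p(x_1/\ell,\ldots,x_d/\ell)$ defines a linear bijection of $\cP_k$, and $\Phi_{j+k}(pq)=\Phi_jp\cdot\Phi_kq$. The functional $\Lambda:=\sigma\circ\Phi_{2n}$ is positive, with kernel $\N=\Phi_n^{-1}\N_\cO$. Its variety contains $w/\ell(w)$ for every $w$ on the $x$-axis with $\ell(w)\ne0$. So $v=\infty$.

Let $p\in\cP_k$ with $k<n$. Since $\Phi_np=\ell^{n-k}\Phi_kp$, we have $p\in\N$ if and only if $\Phi_kp$ vanishes at $w_\alpha$ for all $\alpha\in\cO\setminus\{\gamma\}$. By triangularity and $|\gamma|>k$, this is equivalent to $\Phi_kp\in\N_\cO$. Hence $\Lambda$ has increments $h$. It satisfies (RG), because $\Phi_n(x_ip)=x_i\Phi_{n-1}p$.

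Finally, let $p:=\Phi_n^{-1}\varphi_\gamma$. By (\ref{max}), $\Phi_{n+1}p=\ell\varphi_\gamma\in\cP_1\N_\cO$. Thus $p\in\cP_1\N$, and $p$ vanishes on the variety of $\Lambda$. But $\Lambda(p^2)=\sigma(\varphi_\gamma^2)>0$, so there is no representing measure.
\end{prf}

\begin{prf}[Proof of Theorem \ref{main}]
Theorem \ref{suff} gives (ii)$\Rightarrow$(i) and the number of atoms. Proposition \ref{ex}(i) gives the converse, with $v=\infty$. Now take a positive $\beta$ with (RG), increments $h$ and $r<v<\infty$. If it has no measure, it is the required counterexample. Otherwise it is consistent, and Lemma \ref{finite} gives one with the same $h$ and $v$.
\end{prf}

\begin{prf}[Proof of Corollary \ref{rank}]
By (\ref{count}), an admissible $h$ with $r\le3n-2$ has $h_n\le1$ or $h_{n-1}\le2$. For sharpness, use Case 1 above with $h=(1,2,3,\ldots,3,2)$, which has $r=3n-1$.
\end{prf}

\begin{prf}[Proof of Theorem \ref{cons}]
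Sufficiency is the theorem of \cite{CFM} if $v=r$, and Theorem \ref{two} if $v=\infty$ and $h_n\le2$. If $r<v<\infty$, Lemma \ref{finite} gives a counterexample. If $v=\infty$ and $h_n\ge3$, then $h_{n-1}\ge3$ by (M2), and Proposition \ref{ex}(ii) gives one.
\end{prf}

\section{The Homogeneous Problem}

Setting $x_0=1$ identifies $\mathcal S_k$ with $\cP_k$, and a positive $L$ with a positive $\Lambda$. For $k\le n$, the kernel in $\cP_k$ of the catalecticant pairing is
$$\N^{(k)}:=\{p\in\cP_k:p\,\cP_{n-k}\subseteq\N\}.$$
Under (RG) this equals $\N\cap\cP_k$, so that $\eta=h$.

\begin{lemma}\label{generic}
If $L$ is positive, then {\rm(RG)} holds after a generic linear change of $x_0,\ldots,x_d$.
\end{lemma}

\begin{prf}
Regard $\cH$ as a quotient of $\mathcal S_n$. Choose $x_0$ so that $L(x_0^{2n})>0$ and multiplication $x_0:\mathcal S_{n-1}\to\cH$ has the largest possible rank. Both conditions are generic.

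Let $p\in\mathcal S_{n-1}$ satisfy $x_0p=0$ in $\cH$, and let $\ell\in\mathcal S_1$. Then $\ell p=x_0p'$ in $\cH$ for some $p'\in\mathcal S_{n-1}$; otherwise multiplication by $x_0+\epsilon\ell$ would have larger rank for small $\epsilon\ne0$. Hence
$$\|\ell p\|^2=L(\ell p\,x_0p')=\langle x_0p,\ell p'\rangle=0,$$
which is (RG).
\end{prf}

\begin{prf}[Proof of Theorem \ref{hom}]
By Lemma \ref{generic} we may assume (RG), so $\eta=h$ is admissible and $c_n=r$. Positive weights can be absorbed by rescaling points of $\R^{d+1}$, and $f\mapsto f^{[2n]}(\xi)$ is evaluation at $(0,\xi)$.

If $h_n=0$, the Flat Extension Theorem gives $r$ evaluations. If $h_n=1$ and $h_{n-1}\le2$, so does Lemma \ref{border}. By (M2), the remaining case is $h_{n-1}=h_n=2$. Here $\Lambda$ is consistent by Proposition \ref{pers}, so the $K_w$, $w\in\V$, span $\cH$. Choose $w$ with $K_w\notin\cH_{n-1}$. Lemma \ref{border} writes $\Lambda-t_w\delta_w$ as a sum of $r-1$ evaluations, as required.

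Conversely, let $\eta$ be admissible, with $\eta_{n-1}\ge3$ and $\eta_n\ge1$. Suppose first that $\eta_n\ge2$. Take $\Lambda$ and $f$ from Case 1 or 2 of Proposition \ref{ex}, with $h=\eta$, so that $\Lambda(f)<0$. If $L$ were a sum of evaluations, the points would be zeros of the homogenized kernel. The homogenization of $f$ to degree $2n$ is nonnegative at all such points. This is clear in Case 2. In Case 1 each such point has $y=a_jx_0$ for some $j$, so $y(x_0-y)\ge0$. Hence $L$ is not a sum of evaluations.

If $\eta_n=1$, use Case 1 with $h=(\eta_0,\ldots,\eta_{n-1},2)$, but take $t=t_{w_\gamma}$. The same $f$ shows that $L$ is not a sum of evaluations. The kernel is now $\N=\N_\cO+\R K$, where $K:=K_{w_\gamma}$ is computed from $\sigma$. To see that the increments are $\eta$, it suffices to show that $\N^{(n-1)}=\N_\cO\cap\cP_{n-1}$, since this space determines $\N^{(k)}$ for smaller $k$.

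The inclusion $\supseteq$ holds because $\sigma$ satisfies (RG). Suppose $p\in\N^{(n-1)}\setminus\N_\cO$. On $W$, the function $p$ is a nonzero multiple of $K$, and each $x_ip$ is a multiple of $K$. So $K$ is nonzero at only one point of $W$. However, $K(w_\gamma)=\sigma(K^2)>0$, so $K$ is nonzero both at $w_\gamma$ and at some $w_\alpha$ with $\alpha\in\cO$. Since $\gamma\notin\cO$, this is a contradiction.
\end{prf}

\end{document}
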